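\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Sch}{\mathscr{S}(\rr^n)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Regularizing effect of quadratic semigroups]{An elementary proof of the regularizing estimates for semigroups generated by quadratic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hitrik, Pravda-Starov and Viola on the directional smoothing of semigroups generated by accretive quadratic operators with zero singular spaces. The short-time estimate follows from the $L^2$ energy identity, the commutation of the semigroup with linear forms, and a rescaling argument for a scalar ordinary differential equation. The large-time estimate, with its exact exponential rate, is deduced from the short-time one by writing the operator in normal order. The proof needs no Lyapunov functional, Fefferman--Phong inequality, composition of Fourier integral operators or resolvent estimate.
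\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic operators}
Let $q$ be a complex-valued quadratic form on the phase space $\rr^n_x\times\rr^n_\xi$, $n\geq1$. Its Weyl quantization $q^w$ is the differential operator obtained by replacing each monomial $x^\alpha\xi^\beta$ by $\frac12(x^\alpha D_x^\beta+D_x^\beta x^\alpha)$, where $D_x=i^{-1}\partial_x$. We write $q(\cdot,\cdot)$ for the polarized form of $q$, $\langle\cdot,\cdot\rangle$ for the dot product, and $\sigma((x,\xi),(y,\eta))=\langle\xi,y\rangle-\langle x,\eta\rangle$ for the symplectic form. All three are extended bilinearly to complex vectors. The Hamilton map of $q$ is the matrix $F$ such that
\begin{equation}\label{ham}
q(X,Y)=\sigma(X,FY),\qquad\text{that is,}\qquad 2FX=\big(\partial_\xi q(X),-\partial_xq(X)\big).
\end{equation}
The real matrices $\re F$ and $\im F$ are the Hamilton maps of $\re q$ and $\im q$. Following \cite{HPS,HPSV1}, we set
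$$S_k=\Big(\bigcap_{m=0}^{k}\Ker\big[\re F(\im F)^m\big]\Big)\cap\rr^{2n},\qquad V_k=S_k^\perp\subset\rr^{2n},\qquad 0\leq k\leq2n-1,$$
with the Euclidean orthogonal complement. The space $S=S_{2n-1}$ is the \emph{singular space} of $q$. The spaces $V_k$ increase to $S^\perp$, and the \emph{index} $k_{X_0}$ of a point $X_0\in S^\perp$ is the least $k$ with $X_0\in V_k$. When $S=\{0\}$, every point of $\rr^{2n}$ has an index.

\subsection{Setting of the analysis}
We assume throughout that $\re q\geq0$, and we denote by $\|\cdot\|$ both the norm of $L^2(\rr^n)$ and the associated operator norm. The only result on quadratic operators that we use without proof is the well-posedness of the evolution, due to H\"ormander \cite[pp.~425--426 and Theorem~4.2]{Hor}:

\medskip
\noindent(H)\quad\emph{With the domain $\{u\in L^2:q^wu\in L^2\}$, the operator $-q^w$ generates a strongly continuous contraction semigroup $(e^{-tq^w})_{t\geq0}$ on $L^2(\rr^n)$. For $u\in\Sch$, the map $t\mapsto e^{-tq^w}u$ is continuous from $[0,+\infty)$ to $\Sch$.}

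\medskip
\noindent This fact contains no smoothing or decay: it also covers the unitary case $\re q=0$. Since $e^{-tq^w}u=u-\int_0^tq^we^{-sq^w}u\,ds$, the map in (H) is in fact $C^1$ with values in $\Sch$, which justifies the differentiations below.

\subsection{Statement of the main result}
We prove the following theorem of Hitrik, Pravda-Starov and Viola \cite[Theorem~1.1]{HPSV1}.

\begin{theorem}\label{th}
Let $q$ be a complex-valued quadratic form on $\rr^{2n}$ with $\re q\geq0$ and $S=\{0\}$. There is $C>0$ such that, for all $X_0=(x_0,\xi_0)\in\rr^{2n}$ and $u\in L^2(\rr^n)$,
\begin{align}
\|(\langle x_0,x\rangle+\langle\xi_0,D_x\rangle)e^{-tq^w}u\|&\leq C|X_0|\,t^{-\frac{2k_{X_0}+1}{2}}\|u\|,&&0<t\leq1,\label{short}\\
\|(\langle x_0,x\rangle+\langle\xi_0,D_x\rangle)e^{-tq^w}u\|&\leq C|X_0|\,e^{-\omega_0t}\|u\|,&&t\geq1.\label{long}
\end{align}
Here $\omega_0=\re\mu_0>0$, where
$$\mu_0=\sum_{\im\lambda>0}r_\lambda(-i\lambda),$$
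the sum runs over the eigenvalues $\lambda$ of $F$ in the upper half-plane, and $r_\lambda$ is the algebraic multiplicity of $\lambda$.
\end{theorem}

The proof also gives \eqref{short} for an arbitrary singular space, provided that $X_0\in S^\perp$.

\subsubsection{Earlier proofs}
In \cite{HPSV1}, the estimate \eqref{short} is obtained from a time-dependent Lyapunov functional with recursively chosen coefficients, in the manner of H\'erau \cite{Her} and Arnold and Erb \cite{AE}, together with the Fefferman--Phong inequality. For \eqref{long}, that work quotes the return to equilibrium proved by Ottobre, Pavliotis and Pravda-Starov \cite[Theorem~2.2]{OPP}, which rests on the description of the spectrum \cite{HPS}, on subelliptic estimates \cite{PS} and on resolvent bounds. The companion paper \cite{HPSV2} uses the FBI transform and gives the short-time rate of the largest index in all directions. Large times are also studied in Fock spaces by Aleman and Viola \cite{AV}.

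The other proof of \eqref{short} known to us is that of Alphonse and Bernier \cite[Theorem~2.6]{AB}. They compute the polar decomposition $e^{-tq^w}=e^{-ta_t^w}U_t$ with the calculus of complex Fourier integral operators, and then establish an anisotropic lower bound for the quadratic form $a_t$. Their short-time result is stronger, since it covers derivatives of all orders and any singular space. The estimates of the present note are therefore known, and its contribution is the proof.

\subsubsection{The method and its sources}
Write $\re q=\sum_j\ell_j^2$ with real linear forms $\ell_j$. The energy identity controls $\ell_j^we^{-sq^w}u$ in $L^2$ over $0\leq s\leq t$. We apply the contraction $e^{-(t-s)q^w}$ to this function and commute it past $\ell_j^w$. This gives
\begin{equation}\label{key}
\int_0^t\|(e^{sA}\ell_j)^we^{-tq^w}u\|^2\,ds\leq\frac12\|u\|^2,
\end{equation}
where $A$ is a fixed linear map on the space of linear forms. The function $e^{-tq^w}u$ no longer depends on the variable of integration, so the remaining problem is finite-dimensional: the Taylor coefficients of the integrand at $s=0$ yield \eqref{short}. For large times, we move the annihilation operators in $q^w-\mu_0$ through the semigroup, where they become exponentially small.

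Each tool has a history. The commutation formula (Lemma~\ref{egorov}) is the exact Egorov theorem. It appears in \cite[proof of Proposition~5.8]{Hor}, and it is used in \cite{HPSV1,AB} to estimate iterated derivatives. The derivation of \eqref{key} is an $L^2$ analogue of the interpolation proof of reverse Poincar\'e inequalities for Markov semigroups \cite{BGL}; see \cite{BGM,QZ} for Kolmogorov-type diffusions. Lemma~\ref{ode} is a dual form of Seidman's bound on the cost of fast controls \cite{Sei}, and a similar rescaling occurs in \cite[Section~2]{HPSV2}. Lemma~\ref{kalman} is the classical invariance of the Kalman spaces under feedback, and the same span of iterated commutators appears for Gaussian quantum Markov semigroups \cite{FG}. The normal form in Lemma~\ref{normal} goes back to Sj\"ostrand \cite{Sjo}; see also \cite{HPS,OPP,AV}. We prove all four lemmas. We are not aware of an earlier derivation of Theorem~\ref{th} along these lines.

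\subsubsection{Outline of the article}
Section~\ref{proofs} contains the proof of Theorem~\ref{th}, first for short times and then for large times. Section~\ref{appl} illustrates it on the Fokker--Planck operator.

\section{Proof of the main result}\label{proofs}

We abbreviate $T_t=e^{-tq^w}$. Let $E$ be the $2n$-dimensional space of complex linear forms on $\cc^{2n}$, with any norm $|\cdot|$. The form $\ell=\langle y,x\rangle+\langle\eta,\xi\rangle$ has the quantization $\ell^w=\langle y,x\rangle+\langle\eta,D_x\rangle$. With the Poisson bracket $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$, we define $A:E\to E$ by
$$A\ell=\frac1i\{\ell,q\}=2i\,\ell\circ F,$$
where the second equality is \eqref{ham}. The relations $[D_{x_j},x_k]=i^{-1}\delta_{jk}$ give, for $\ell,\ell'\in E$,
\begin{equation}\label{calc}
\ell^w\ell'^{\,w}=(\ell\ell')^w+\frac1{2i}\{\ell,\ell'\},\qquad \ell^wq^w-q^w\ell^w=(A\ell)^w.
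\end{equation}
Finally, we fix real linear forms $\ell_1,\dots,\ell_N$ with $\re q=\ell_1^2+\dots+\ell_N^2$. The letter $C$ stands for various constants depending only on $q$ and on these choices.

\subsection{Proof of the short-time estimate}
In this subsection the singular space is arbitrary. We need three lemmas.

\begin{lemma}\label{egorov}
For $\ell\in E$, $u\in\Sch$ and $t\geq0$, we have $T_t\ell^wu=(e^{tA}\ell)^wT_tu$.
\end{lemma}

\begin{proof}
The function $v(t)=(e^{tA}\ell)^wT_tu$ is $C^1$ with values in $\Sch$. By \eqref{calc},
$$v'(t)=(Ae^{tA}\ell)^wT_tu-(e^{tA}\ell)^wq^wT_tu=-q^wv(t).$$
Hence $v(t)=T_tv(0)$.
\end{proof}

\begin{lemma}\label{ode}
Let $p$ be a monic complex polynomial of degree $d$. There is $C_p>0$ such that every solution $g:\rr\to\cc$ of $p(d/ds)g=0$ satisfies
$$\sum_{m=0}^{d-1}t^{2m+1}|g^{(m)}(0)|^2\leq C_p\int_0^t|g(s)|^2\,ds,\qquad 0<t\leq1.$$
\end{lemma}

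\begin{proof}
Write $p(\zeta)=\zeta^d+\sum_{m<d}c_m\zeta^m$. For $t\in[0,1]$ and $z\in\cc^d$, let $h_{t,z}$ solve
$$h^{(d)}+\sum_{m<d}c_mt^{d-m}h^{(m)}=0,\qquad \big(h(0),\dots,h^{(d-1)}(0)\big)=z.$$
The function $(t,z)\mapsto\int_0^1|h_{t,z}|^2$ is continuous and positive on the compact set $[0,1]\times\{|z|=1\}$. By homogeneity, $|z|^2\leq C_p\int_0^1|h_{t,z}|^2$ for all $t$ and $z$. Apply this to $\tau\mapsto g(t\tau)$, which is $h_{t,z}$ for $z=(t^mg^{(m)}(0))_{0\leq m<d}$.
\end{proof}

\begin{lemma}\label{kalman}
If $X_0\in V_k$, the form $\langle X_0,\cdot\rangle$ is a complex linear combination of the forms $A^m\ell_j$ with $0\leq m\leq k$ and $1\leq j\leq N$.
\end{lemma}

\begin{proof}
It suffices to show that $\langle X_0,Y\rangle=0$ whenever all these forms vanish at $Y\in\cc^{2n}$, that is, whenever $\ell_j(F^mY)=0$ for all $j$ and all $m\leq k$. Since $\sigma(X,(\re F)Z)=\sum_j\ell_j(X)\ell_j(Z)$, we then have $(\re F)F^mY=0$, and so $F^{m+1}Y=i(\im F)F^mY$, for $m\leq k$. By induction $F^mY=(i\im F)^mY$, whence $\re F(\im F)^mY=0$ for $m\leq k$. These matrices are real, so $\re Y$ and $\im Y$ belong to $S_k=V_k^\perp$.
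\end{proof}

\begin{proof}[Proof of \eqref{short}]
Let $u\in\Sch$ and $0<t\leq1$. The operators $(\im q)^w$ and $\ell_j^w$ are symmetric, and $(\re q)^w=\sum_j(\ell_j^w)^2$. Thus $\frac{d}{ds}\|T_su\|^2=-2\sum_j\|\ell_j^wT_su\|^2$, and
$$\int_0^t\|\ell_j^wT_su\|^2\,ds\leq\frac12\|u\|^2,\qquad 1\leq j\leq N.$$
For $0\leq s\leq t$, Lemma~\ref{egorov} and the contractivity of $T_s$ give
$$\|(e^{sA}\ell_j)^wT_tu\|=\|T_s\ell_j^wT_{t-s}u\|\leq\|\ell_j^wT_{t-s}u\|.$$
These two inequalities prove \eqref{key}.

Now take a unit vector $\varphi\in L^2(\rr^n)$ and set
$$g(s)=\big((e^{sA}\ell_j)^wT_tu,\varphi\big)_{L^2},\qquad s\in\rr.$$
By the Cayley--Hamilton theorem, $p(d/ds)g=0$, where $p$ is the characteristic polynomial of $A$. Moreover $g^{(m)}(0)=((A^m\ell_j)^wT_tu,\varphi)_{L^2}$, and $\int_0^t|g|^2\leq\frac12\|u\|^2$ by \eqref{key}. Applying Lemma~\ref{ode} and taking the supremum over $\varphi$, we obtain
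\begin{equation}\label{iter}
\|(A^m\ell_j)^wT_tu\|\leq Ct^{-m-\frac12}\|u\|,\qquad 0\leq m\leq2n-1.
\end{equation}
By Lemma~\ref{kalman} and $t\leq1$, each vector $X_0$ of a fixed orthonormal basis of $V_k$ satisfies $\|\langle X_0,\cdot\rangle^wT_tu\|\leq Ct^{-k-\frac12}\|u\|$. By linearity, the same bound holds with the factor $|X_0|$ for every $X_0\in V_k$. This is \eqref{short} for $u\in\Sch$. It extends to $u\in L^2(\rr^n)$ by density, since $\langle X_0,\cdot\rangle^w$ is closed on its maximal domain.
\end{proof}

\subsection{Proof of the large-time estimate}
From now on $S=\{0\}$. Applying \eqref{short} at $t=1$ to real and imaginary parts, we get
\begin{equation}\label{one}
\|\ell^wT_1\|\leq C|\ell|,\qquad\ell\in E.
\end{equation}
Since $\ell^wT_t=\ell^wT_1T_{t-1}$ for $t\geq1$, the estimate \eqref{long} will follow from
\begin{equation}\label{decay}
\|T_t\|\leq Ce^{-\omega_0t},\qquad t\geq0.
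\end{equation}
We first write $q^w$ in normal order.

\begin{lemma}\label{normal}
We have $\omega_0>0$. There are forms $a_j,b_j\in E$, $1\leq j\leq n$, a matrix $M\in M_n(\cc)$ and $\delta>0$ such that
$$q^w=\mu_0+\sum_{j,k=1}^nM_{jk}\,b_j^wa_k^w,\qquad |e^{-tA}a_k|\leq Ce^{-\delta t}\quad(t\geq0).$$
\end{lemma}

\begin{proof}
The matrix $F$ has no real eigenvalue. Indeed, if $FY=\lambda Y$ with $\lambda\in\rr$, then $q(\overline Y,Y)=\lambda\sigma(\overline Y,Y)$ is purely imaginary, while its real part is $\sum_j|\ell_j(Y)|^2$. So $(A^m\ell_j)(Y)=(2i\lambda)^m\ell_j(Y)=0$ for all $m$ and $j$. These forms span $E$ by Lemma~\ref{kalman}, hence $Y=0$.

The eigenvalues of $A$ are the numbers $2i\lambda$, with multiplicities $r_\lambda$. Thus $E=E_+\oplus E_-$, where $E_\pm$ is the sum of the generalized eigenspaces of $A$ for the eigenvalues with $\pm\re(2i\lambda)>0$, and $e^{\mp tA}$ decays exponentially on $E_\pm$ as $t\to+\infty$. By the Jacobi identity, $\{A\ell,\ell'\}+\{\ell,A\ell'\}=0$, so $\{e^{tA}\ell,e^{tA}\ell'\}$ is independent of $t$. Letting $t\to\mp\infty$ shows that the bracket vanishes on $E_+\times E_+$ and on $E_-\times E_-$. As it is non-degenerate on $E$, it puts $E_+$ and $E_-$ in duality. In particular $\dim E_-=n$, so $F$ has eigenvalues with $\im\lambda>0$, and $\omega_0>0$.

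Choose bases $(a_j)$ of $E_+$ and $(b_j)$ of $E_-$ with $\frac1i\{a_j,b_k\}=\delta_{jk}$, and use them as linear coordinates on $\cc^{2n}$. By the chain rule,
$$\frac{\partial q}{\partial b_j}=Aa_j\in E_+,\qquad\frac{\partial q}{\partial a_k}=-Ab_k\in E_-.$$
Hence $q$ contains no monomial $b_jb_k$ or $a_ja_k$. That is, $q=\sum_{j,k}M_{jk}b_ja_k$, and then $Ab_k=-\sum_jM_{jk}b_j$. By \eqref{calc}, $(b_ja_k)^w=b_j^wa_k^w+\frac12\delta_{jk}$. The constant term in $q^w$ is therefore
\[
\frac12\Tr M=-\frac12\Tr(A|_{E_-})=\sum_{\im\lambda>0}r_\lambda(-i\lambda)=\mu_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{decay}]
Let $u\in\Sch$ and $t\geq2$. By Lemma~\ref{egorov},
$$b_j^wa_k^wT_tu=(b_j^wT_1)\;T_{t-2}\;(e^{-(t-1)A}a_k)^wT_1u.$$
Set $U_t=e^{\mu_0t}T_t$, so that $\partial_tU_tu=-e^{\mu_0t}\sum_{j,k}M_{jk}b_j^wa_k^wT_tu$. By \eqref{one} and Lemma~\ref{normal}, there is $K>0$ such that
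$$\|\partial_tU_tu\|\leq Ke^{-\delta t}\|U_{t-2}\|\,\|u\|,\qquad t\geq2.$$
Fix $t_0\geq2$ with $K\delta^{-1}e^{-\delta t_0}\leq\frac12$, and put $R(t)=\sup_{0\leq s\leq t}\|U_s\|$. Contractivity gives $R(t)\leq e^{\omega_0t}<+\infty$. Integrating the last inequality from $t_0$ and using the density of $\Sch$, we find
$$R(t)\leq R(t_0)+\frac12R(t),\qquad t\geq t_0.$$
Thus $e^{\omega_0t}\|T_t\|=\|U_t\|\leq2R(t_0)$ for all $t\geq0$. This proves \eqref{decay}, and with it Theorem~\ref{th}.
\end{proof}

\section{An application}\label{appl}

The estimate \eqref{iter} can be used directly, without computing the spaces $V_k$. Consider the Fokker--Planck operator with potential $\kappa x^2/2$, $\kappa\in\rr$,
$$q^w=-\partial_v^2+\frac{v^2}4+v\partial_x-\kappa x\partial_v,\qquad q=\eta^2+\frac{v^2}4+i(v\xi-\kappa x\eta),\qquad(x,v)\in\rr^2.$$
With $\ell_1=\eta$ and $\ell_2=v/2$, we have $A\ell_1=\xi-i\ell_2$ and $A\ell_2=\kappa x/2+i\ell_1$. The cases $m=0$ and $m=1$ of \eqref{iter} give, for $0<t\leq1$,
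$$\|D_ve^{-tq^w}\|+\|ve^{-tq^w}\|\leq Ct^{-\frac12},\qquad\|D_xe^{-tq^w}\|+\|\kappa xe^{-tq^w}\|\leq Ct^{-\frac32}.$$
These are the rates found by H\'erau \cite{Her} for confining potentials. The computation includes the case $\kappa=0$, in which the singular space is not zero.

\end{document}
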